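\documentclass[a4paper,12pt]{amsart}
\usepackage{hyperref,mathrsfs,amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic morphisms on Heaven spaces: a direct proof]{A direct proof of the extension theorem for harmonic morphisms on Heaven spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\section*{Abstract}
\begin{quote}
{\footnotesize We give an elementary proof of the theorem of Baird and Pantilie which identifies
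horizontally conformal submersions from an analytic conformal three-manifold to a surface with
positive harmonic morphisms on its $\Hc$-space. One short curvature computation takes the place
of the twistor space and its contact structure.}
\end{quote}

\section*{Introduction}

A map is a \emph{harmonic morphism} if composition with it preserves local solutions of Laplace's
equation (see \cite{BaiWoo-book}). Wood \cite{Woo} showed that a submersive harmonic morphism from an
Einstein four-manifold to a surface is holomorphic for an integrable Hermitian structure. It is called
\emph{positive} if this structure is compatible with the orientation. For anti-self-dual Einstein
metrics, he also described the positive harmonic morphisms by means of the twistor space.

LeBrun \cite{LeB} realised every analytic conformal manifold $M^3$, locally, as the conformal infinity of an
anti-self-dual Einstein manifold $H^4$, its \emph{$\Hc$-space}. Baird and Pantilie \cite[Theorem 3.2]{BaiPan}
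proved that the horizontally conformal submersions from $M^3$ to a surface are the boundary values of the
positive harmonic morphisms on $H^4$. The case of constant curvature is due to Baird and Wood \cite{BaiWoo}.

The proof in \cite{BaiPan}, the only one we know of the general statement, takes place on the space of
isotropic geodesics of $M^3$. It constructs a contact structure there and relates it to foliations of $M^3$.
It identifies this space with the twistor space of $H^4$ \cite{LeB}, and the contact structure with the one which
encodes the Einstein metric \cite{War}. It then appeals to the twistorial descriptions of maps in
\cite{Woo} and \cite{PanWoo}.

\emph{Our aim is to show that none of these steps is needed.} The components of the extension are constant on
self-dual surfaces, as they are in \cite{BaiWoo} and \cite{BaiPan}, and we obtain them from the exponential map.
They are harmonic for the following reason. If $z$ and $w$ are independent functions constant on the leaves of a
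foliation by self-dual surfaces, then $\Delta z/\Delta w$ is constant on the leaves too. At infinity this quotient
becomes the quotient of the normal derivatives, and horizontal conformality of the boundary map makes the
numerator vanish. The converse comes from Riemann's removable singularity theorem. This also justifies the
continuation of the foliations across $M^3$, which is not argued separately in \cite{BaiPan}.

Besides textbook material, we quote only the properties of the $\Hc$-space, which the statement presupposes,
and the existence of self-dual surfaces in an anti-self-dual manifold \cite{Pen}.

Section 1 expresses the definitions in terms of a pair of functions. Section 2 contains the facts we need
about foliations by self-dual surfaces. In Section 3 we prove the theorem (Theorem \ref{thm:main}) and
comment on the real case.

\section{Harmonic morphisms to surfaces}

Our conventions are those of \cite[Section 3]{BaiPan}. Manifolds, metrics and maps are complex analytic,
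conformal manifolds of even dimension are oriented, and maps between conformal manifolds have nondegenerate fibres.

A conformal surface $(Q^2,c_Q)$ has local coordinates $(u,v)$, ordered by the orientation, in which $c_Q$ is
represented by $\dif u\,\dif v$. We write a map to $Q$, locally, as a pair of functions $\phi=(u,v)$.
It is a \emph{horizontally conformal submersion} if and only if
\begin{equation}\label{e:hc}
\langle\dif u,\dif u\rangle=\langle\dif v,\dif v\rangle=0\,,\qquad\langle\dif u,\dif v\rangle\neq0\,.
\end{equation}
The harmonic functions on $Q$ are, locally, the sums $F(u)+G(v)$, and on the domain of $\phi$ we have
$\Delta F(u)=F'(u)\Delta u+F''(u)\langle\dif u,\dif u\rangle$. Hence a map satisfying \eqref{e:hc} is a
harmonic morphism if and only if $\Delta u=\Delta v=0$.

Now let $(N^4,c_N)$ be a conformal manifold. A plane $\Pi\subseteq T_xN$ is \emph{self-dual} if it is isotropic,
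so that $\Pi^\perp=\Pi$, and $\Lambda^2\Pi$ consists of self-dual bivectors. A nonzero isotropic vector lies in
exactly one self-dual plane, and two distinct self-dual planes at a point are complementary.

A \emph{self-dual surface} is one whose tangent planes are self-dual. Such a surface $S$ is totally geodesic for
every representative of $c_N$, because Koszul's formula gives $\nabla_XY\in TS^\perp=TS$ for $X,Y$ tangent to $S$.
A \emph{self-dual foliation} is a foliation $\F$ by self-dual surfaces; we use the same letter for its tangent
bundle. A \emph{first integral} of $\F$ is a function whose differential vanishes on $\F$. Equivalently, its
gradient lies in $\F^\perp=\F$. In particular, the gradients of first integrals are isotropic and mutually orthogonal.

If $\phi=(u,v):N\to Q$ satisfies \eqref{e:hc}, the self-dual planes containing $\grad u$ and $\grad v$ form two
complementary distributions $\F_1$ and $\F_2$. These are the eigenbundles of the positive almost Hermitian
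structure for which $\phi$ is holomorphic.

\begin{defn}[see \cite{BaiPan}, \cite{PanWoo}]
A horizontally conformal submersion $\phi=(u,v):N^4\to Q^2$ is \emph{twistorial} if $\F_1$ and $\F_2$ are
integrable; that is, if each of $u$ and $v$ is a first integral of a self-dual foliation.
A \emph{positive harmonic morphism with two-dimensional fibres} is a twistorial map which is a harmonic morphism.
\end{defn}

\section{Foliations by self-dual surfaces}

We begin with the curvature computation. Recall that, for an anti-self-dual Einstein metric, the curvature
operator acts on self-dual bivectors as a multiple of the identity (see \cite[Chapter 1]{Bes}).

\begin{lem}\label{lem:ratio}
Let $z,w$ be independent first integrals of a self-dual foliation $\F$ on an anti-self-dual Einstein
manifold. Then $\Delta z/\Delta w$ is a first integral of $\F$, wherever $\Delta w\neq0$.
\end{lem}

\begin{proof}
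Put $X=\grad z$, $Y=\grad w$, $a=\frac12\Delta z$ and $b=\frac12\Delta w$. Then $X$ and $Y$ span $\F$.
Taking the gradients of $\langle X,X\rangle=\langle X,Y\rangle=0$, and using the symmetry of Hessians, we get
$\nabla_XX=0$ and $\nabla_XY=-\nabla_YX$. The form $\dif z\wedge\dif w$ is closed and self-dual, hence
coclosed; that is, $2aY+\nabla_XY-2bX-\nabla_YX=0$. Therefore
\[
\nabla_XY=-\nabla_YX=\tfrac12[X,Y]=bX-aY\,.
\]
As $X\wedge Y$ is self-dual, $R(X,Y)X$ is a multiple of $\langle Y,X\rangle X-\langle X,X\rangle Y=0$. Thus
\begin{align*}
0&=\nabla_X\nabla_YX-\nabla_Y\nabla_XX-\nabla_{[X,Y]}X\\
 &=\nabla_X(aY-bX)+2a(aY-bX)\\
 &=(Xa+a^2)\,Y-(Xb+ab)\,X\,.
\end{align*}
So $Xa=-a^2$ and $Xb=-ab$. Exchanging $z$ and $w$ gives $Yb=-b^2$ and $Ya=-ab$.
Hence $X(a/b)=Y(a/b)=0$.
\end{proof}

\begin{rem}
The fact behind Lemma \ref{lem:ratio} is known in other languages. It reflects Ward's result \cite{War} that the
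Levi-Civita connection induces a distribution on the twistor space, on which Wood's construction \cite{Woo} rests.
Also, the pair $(a,b)$ is essentially the `expansion' of a congruence of null strings, whose direction is constant
in the coordinates of Pleba\'nski and Robinson \cite{PleRob} (see \cite{Chu}). What we add is the short
derivation above and its use at infinity.
\end{rem}

Next, we fix the setting of the theorem. By \cite{LeB}, a conformal manifold $(M^3,c_M)$ is, locally, a closed
hypersurface of an anti-self-dual manifold $(N^4,c_N)$, with $c_N|_M=c_M$, such that $c_N$ has an Einstein
representative $g$ on $H=N\setminus M$ with a pole of order two along $M$. This $(H^4,g)$ is the
\emph{$\Hc$-space} of $(M^3,c_M)$. Thus, near any point of $M$,
\[
g=t^{-2}h\,,\qquad M=\{t=0\}\,,\qquad\dif t\neq0\,,
\]
where $h$ is a local representative of $c_N$. From now on, inner products, gradients, $\nabla$, geodesics and
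$\exp$ refer to $h$, whereas `harmonic' means annihilated by $\Delta_g$ off $M$. We shall use four facts.

\begin{itemize}
\item[(A)] As $c_M$ is nondegenerate, $\langle\dif t,\dif t\rangle\neq0$ along $M$, and $TM$ contains no isotropic
plane. In particular, every self-dual plane at a point of $M$ is transversal to $M$.
\item[(B)] For any function $f$ we have $\Delta_gf=t\,\bigl(t\Delta_hf-2\langle\dif f,\dif t\rangle\bigr)$.
\item[(C)] Isotropic geodesics of $M$ are geodesics of $N$. Indeed, $\Ric_g$ differs from
$\Ric_h+2t^{-1}\nabla\dif t$ by a multiple of $h$. As $g$ is Einstein, $\nabla\dif t$ is a multiple of $h$ along $M$,
so the second fundamental form of $M$ vanishes on $(\xi,\xi)$ for isotropic $\xi$.
\item[(D)] As $c_N$ is anti-self-dual, every self-dual plane $\Pi$ is tangent to a self-dual surface \cite{Pen}.
Being totally geodesic, this surface is locally $\exp(\Pi)$.
\end{itemize}

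\begin{prop}\label{prop:harm}
Let $\F$ be a self-dual foliation near $x\in M$, and let $z$ be a first integral with $\dif z\neq0$.
Then, near $x$, the function $z$ is harmonic if and only if $\grad z$ is tangent to $M$ along $M$.
\end{prop}

\begin{proof}
If $z$ is harmonic then (B) gives $\langle\dif z,\dif t\rangle=0$ along $M$.

Conversely, suppose that $\langle\dif z,\dif t\rangle=0$ along $M$. By (A), there is a first integral $w$ with
$\langle\dif w,\dif t\rangle\neq0$ at $x$; it is independent of $z$. By (B), the quotient
\[
\frac{\Delta_gz}{\Delta_gw}=\frac{t\Delta_hz-2\langle\dif z,\dif t\rangle}{t\Delta_hw-2\langle\dif w,\dif t\rangle}
\]
is analytic near $x$ and vanishes on $M$. By Lemma \ref{lem:ratio} and continuity, it is constant on the leaves
of $\F$. These are transversal to $M$, so it vanishes near $x$.
\end{proof}

The next lemma extends functions from $M$ to $N$. It is a local form of LeBrun's correspondence \cite{LeB}
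between isotropic geodesics of $M$ and self-dual surfaces of $N$.

\begin{lem}\label{lem:ext}
Let $u$ be a function on $M$ whose gradient $\xi$ is isotropic and nowhere zero. Near any $x\in M$, there is a
unique extension $\widetilde u$ of $u$ to $N$ which is a first integral of a self-dual foliation.
It satisfies $\grad\widetilde u=\xi$ along $M$.
\end{lem}

\begin{proof}
For $y\in M$, let $\Pi_y$ be the self-dual plane containing $\xi_y$, and let $\Sigma\subseteq M$ be a surface through
$x$ transversal to $\xi$. By (A), $\Pi_x\cap T_xM=\C\,\xi_x$, so $T_xN=T_x\Sigma\oplus\Pi_x$. Hence
$\exp:\Pi|_\Sigma\to N$ is a diffeomorphism near the zero vector at $x$, and we may define $\widetilde u$ by
\begin{equation}\label{e:ext}
\widetilde u(\exp_y\zeta)=u(y)\qquad(y\in\Sigma,\ \zeta\in\Pi_y)\,.
\end{equation}
By (D), the surfaces $\exp(\Pi_y)$, $y\in\Sigma$, form a self-dual foliation, and $\widetilde u$ is a first integral of it.
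On $M$ we have $\nabla^M_\xi\xi=\frac12\grad^M\langle\xi,\xi\rangle=0$. So, by (C), the integral curve of $\xi$
through $y\in\Sigma$ is $s\mapsto\exp_y(s\xi_y)$. These curves fill a neighbourhood of $x$ in $M$, and both
$\widetilde u$ and $u$ are constant on them, since $\xi(u)=\langle\xi,\xi\rangle=0$. Thus $\widetilde u|_M=u$.

Now let $\widetilde u$ be any extension of $u$ which is a first integral of a self-dual foliation $\F$.
Along $M$, its gradient is isotropic and has isotropic tangential part $\xi$. The normal part is therefore isotropic,
hence zero by (A). So $\grad\widetilde u=\xi$, and consequently $\F=\Pi$, along $M$. As the leaves are totally
geodesic, \eqref{e:ext} holds.
\end{proof}

The last lemma of this section extends foliations from $H$ to $N$.

\begin{lem}\label{lem:remov}
Any two complementary self-dual foliations $\F_1,\F_2$ of $H$ extend to complementary self-dual foliations of $N$.
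\end{lem}

\begin{proof}
Let $J$ be the endomorphism of $TH$ equal to $\mathrm i$ on $\F_1$ and to $-\mathrm i$ on $\F_2$. It suffices to show that
$J$ is locally bounded near $M$. For then $J$ extends to $N$ by Riemann's theorem and, by continuity, $J^2=-1$ and
the eigenbundles remain self-dual and integrable.

Suppose that $J(p_n)\to\infty$, where $p_n\in H$ and $p_n\to x\in M$. After passing to a subsequence, the planes
$\F_1(p_n)$ and $\F_2(p_n)$ converge to self-dual planes at $x$. The limits cannot be complementary, so they are
equal. By (A), we can choose $\xi\notin T_xM$ in this common limit. Choose also $\xi_{j,n}\in\F_j(p_n)$ tending to
$\xi$, for $j=1,2$. For large $n$, the geodesics $\gamma_{j,n}$ and $\gamma$ with initial velocities $\xi_{j,n}$ and $\xi$
are defined on a common disc $D\subseteq\C$, and $\dot\gamma_{j,n}\to\dot\gamma$ on $D$.

As the leaves are totally geodesic, $\dot\gamma_{j,n}(s)\in\F_j$ for $s$ near $0$. By the identity theorem, this holds
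whenever $\gamma_{j,n}(s)\in H$, because such $s$ form the complement of a discrete subset of $D$, which is connected.
Since $\xi\notin T_xM$, there is $s\in D$ with $\gamma(s)\in H$. Letting $n\to\infty$ gives
$0\neq\dot\gamma(s)\in\F_1\cap\F_2$, a contradiction.
\end{proof}

\section{Extension over the conformal infinity}

We keep the notation of Section 2, and let $(Q^2,c_Q)$ be any conformal surface.

\begin{thm}[Baird and Pantilie \cite{BaiPan}]\label{thm:main}
Let $(H^4,g)$ be the $\Hc$-space of $(M^3,c_M)$, and let $N=H\cup M$.
\begin{itemize}
\item[(i)] If $\phi:M\to Q$ is a horizontally conformal submersion then, near each point of $M$, there is exactly one
twistorial map $\widetilde\phi$ from $(N^4,c_N)$ to $Q$ which restricts to $\phi$.
\item[(ii)] The restriction of $\widetilde\phi$ to $(H^4,g)$ is a harmonic morphism.
\item[(iii)] Every positive harmonic morphism $\eta:(H^4,g)\to Q$ with two-dimensional fibres extends to a twistorial
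map on $N$, whose restriction $\phi$ to $M$ is a horizontally conformal submersion. Thus $\eta=\widetilde\phi|_H$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Write $\phi=(u,v)$. By Lemma \ref{lem:ext}, the only possible twistorial extension is
$\widetilde\phi=(\widetilde u,\widetilde v)$. The gradients of $\widetilde u$ and $\widetilde v$ are isotropic, and
along $M$ they equal those of $u$ and $v$. Hence $\widetilde\phi$ satisfies \eqref{e:hc} near $M$, and it is twistorial.

(ii) These gradients are tangent to $M$ along $M$, so $\widetilde u$ and $\widetilde v$ are harmonic by
Proposition \ref{prop:harm}.

(iii) By Lemma \ref{lem:remov}, the foliations $\F_1,\F_2$ of $\eta$ extend to $N$ and remain complementary.
Fix $x\in M$. By (A), there is a polydisc $U$ with coordinates $(z,w,t,s)$, centred at $x$, such that $z$ and $w$ are first
integrals of $\F_1$. Near a point $p=(0,0,t_0,0)$ with $t_0\neq0$, the first component of $\eta$ is a function
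$f_1=F(z,w)$ with $\dif F\neq0$. After shrinking $U$ in the variables $z$ and $w$ only, this formula defines a first
integral $f_1$ of $\F_1$ on all of $U$, with $\dif f_1\neq0$. Near $p$, the function $f_1$ is harmonic and $\dif f_1$ vanishes on
$\ker\dif\eta$. As $U\setminus M$ is connected, both statements hold throughout $U\setminus M$. In the same way, we
obtain a first integral $f_2$ of $\F_2$ near $x$ with these properties.

At $x$, the gradients of $f_1$ and $f_2$ are independent, as they lie in complementary planes. They are tangent to
$M$ by Proposition \ref{prop:harm}, whereas $\grad t$ is not. So $f_1,f_2,t$ are part of a coordinate system on a
polydisc around $x$. Off $M$ we have $\ker\dif\eta=\ker\dif f_1\cap\ker\dif f_2$, and the fibres of $(f_1,f_2)$ remain
connected when $\{t=0\}$ is removed. Hence $\eta=\chi(f_1,f_2)$ for a local diffeomorphism $\chi$ from a bidisc to $Q$.
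This formula extends $\eta$ across $M$ as a submersion. The local extensions agree on overlaps, since $H$ is dense.

Write the extension as $(u,v)$ near $x$. By continuity, $u$ and $v$ are first integrals of $\F_1$ and $\F_2$. They are
harmonic, so along $M$ their gradients are independent isotropic vectors tangent to $M$. By (A), these vectors are not
orthogonal. Therefore \eqref{e:hc} holds both for $(u,v)$ and for its restriction $\phi$ to $M$. The extension is thus
twistorial, and it equals $\widetilde\phi$ by (i).
\end{proof}

\begin{rem}
1) Suppose that all the data, including $\phi$, are complexifications of real analytic Riemannian data. Then the
conjugate of $\widetilde\phi$ is also a twistorial extension of $\phi$. By uniqueness, $\widetilde\phi$ is real near
the real points of $M$. This gives (i) and (ii) in the real analytic category.

2) The proof remains valid if $N$ is replaced by any open subset. In (iii), however, it matters that $\eta$ is defined on
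the whole complement of $M$ in the complex manifold $N$, as it is in \cite[Theorem 3.2]{BaiPan}. The following example
shows that a real half-space is not enough.
\end{rem}

\begin{exm}[cf.\ \cite{BaiWoo}]
Let $h=\dif x_1^2+\dif x_2^2+\dif x_3^2+\dif t^2$, so that $g=t^{-2}h$ has constant curvature. Put
$r=(x_2^2+x_3^2+t^2)^{1/2}$ and $\eta=(x_1+\mathrm ir,\,x_1-\mathrm ir)$. The metric $r^{-2}h$ is a product of two
surfaces and $\eta$ is the projection onto one of them, so $\eta$ is twistorial. As $\Delta_hr=2/r$ and
$\langle\dif r,\dif t\rangle=t/r$, it is a harmonic morphism, by (B). It is regular on the real hyperbolic space
$\{t>0\}$, but its boundary values are not differentiable on the line $x_2=x_3=0$. In accordance with
Theorem \ref{thm:main}(iii), the singular set $\{r^2=0\}$ meets the complex manifold $H$ in every neighbourhood of
each point of this line.
\end{exm}

\end{document}
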